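\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\stmod}{\underline{\mathrm{mod}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Weakly simple-minded systems]{On weakly simple-minded systems and formal deformations of modules over self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cS$ be a finite stable semibrick over a self-injective algebra. We show that $\cS$ is a simple-minded system exactly when the dimension of a module without projective summands is bounded linearly by the dimension of its stable maps to $\cS$, and that $\cS$ is weakly simple-minded exactly when such a bound holds along each formal deformation. It follows that the theorems of Chan, Liu and Zhang on tubes hold for all finite weakly simple-minded systems. We also construct an infinite maximal system of orthogonal stable bricks in the sense of Pogorza\l y, and a finite weakly simple-minded system over a quasi-Frobenius ring which is not simple-minded. Whether such a finite system exists over a finite-dimensional self-injective algebra is not decided here.
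\end{abstract}

\maketitle

\section{Statements of the main results}

Throughout, $k$ is an algebraically closed field and $A$ is a connected, non-simple, finite-dimensional self-injective $k$-algebra. Modules are finitely generated left modules unless stated otherwise. The stable category $\stmod A$ is triangulated with suspension $[1]=\Omega^{-1}$, and $(X,Y)$ denotes its space of morphisms from $X$ to $Y$.

A \emph{stable semibrick} is a set $\cS$ of modules with $(S,S)\cong k$ and $(S,S')=0$ for all distinct $S,S'\in\cS$. Let $(\cS)_\ell$ be the class of objects of $\stmod A$ which are iterated extensions of at most $\ell$ members of $\cS$, and put $\cF(\cS)=\bigcup_{\ell\geq 0}(\cS)_\ell$.

\begin{Def}[\cite{KL,Dugas}]
A stable semibrick $\cS$ is a \emph{simple-minded system} (\emph{sms}) if $\cF(\cS)=\stmod A$. It is a \emph{weakly simple-minded system} (\emph{wsms}) if for each non-projective module $X$ there is $S\in\cS$ with $(X,S)\neq 0$. A wsms with $\tau S\ncong S$ for all $S\in \cS$ is a \emph{maximal system of orthogonal stable bricks} in the sense of Pogorza\l y \cite{P}.
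\end{Def}

Every sms is a finite wsms, and the two notions agree for representation-finite $A$ \cite{KL}. Chan, Liu and Zhang \cite{CLZ} restricted the position of an sms in the tubes of the Auslander--Reiten quiver. They deduced that an sms is a maximal system unless $A$ is a local Nakayama algebra, and noted that they knew no wsms other than the sms's. Zhang later found one over a domestic Brauer graph algebra (see \cite[Section 1]{Z}). Zhang also proved that finite wsms's over these algebras are sms's, and conjectured the same for all self-injective algebras; see the account in \cite{CX}.

Our first two theorems locate the difference between the two notions. For a module $X$, let $\|X\|$ be the dimension of the module left after deleting its projective summands. For finite $\cS$, put
\[
h(X)=\sum_{S\in\cS}\dim (X,S).
\]

\begin{Thm}\label{thm1}
The following are equivalent for a finite stable semibrick $\cS$.
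\begin{enumerate}[(i)]
\item $\cS$ is an sms.
\item There is a constant $c$ with $\|X\|\leq c\,h(X)$ for all modules $X$.
\item $\cS$ is a wsms, and $\|\cdot\|$ is bounded on every class of modules on which $h$ is bounded.
\item Every module $X$, of arbitrary dimension, with $(S,X)=0$ for all $S\in\cS$ is projective.
\item $\cS$ is a wsms and $S[1]\in\cF(\cS)$ for all $S\in\cS$.
\end{enumerate}
\end{Thm}

The closest earlier result is \cite[Theorem 1.1]{Z}, which obtains (i) from (iv) and (v) taken together.

By a \emph{lattice} we mean an $A\otimes k[[t]]$-module $\cZ$ which is free of finite rank over $k[[t]]$. Each $\cZ/t^r\cZ$ is regarded as an $A$-module.

\begin{Thm}\label{thm2}
A finite stable semibrick $\cS$ is a wsms if and only if for every lattice $\cZ$ there is a constant $c(\cZ)$ with
\[
\|\cZ/t^r\cZ\|\leq c(\cZ)\,h(\cZ/t^r\cZ)\qquad\text{for all }r\geq 1.
\]
\end{Thm}

Thus Zhang's conjecture says precisely that $c(\cZ)$ can be chosen independently of $\cZ$. The non-uniform bound already gives both main theorems of \cite{CLZ} without the filtration axiom.

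\begin{Thm}\label{thm3}
Let $\cS$ be a finite wsms and $\cC$ a stably quasi-serial component of rank $n$. Then $\cS\cap\cC$ has fewer than $n$ elements, all of quasi-length less than $n$.
\end{Thm}

The last theorem shows that neither Pogorza\l y's condition nor finiteness forces generation for formal reasons. Over a quasi-Frobenius ring we use the same definitions, asking that $(S,S)$ be a division ring.

\begin{Thm}\label{thm4}
\begin{enumerate}[(a)]
\item Over every $k$ there is a $12$-dimensional symmetric algebra with an infinite maximal system of orthogonal stable bricks. This system is not an sms.
\item For every prime $p$ there is a quasi-Frobenius ring of characteristic $p$ with two simple modules which has a wsms of cardinality four that is not an sms.
\end{enumerate}
\end{Thm}

\begin{Rem}
These results fall short of deciding Zhang's conjecture. The ring in (b) is not finite over its centre, so it is not a counterexample to the conjecture as stated. The Auslander--Reiten conjecture on stable equivalences, which motivated these notions, is also left open.
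\end{Rem}

Section 2 explains the method and draws a consequence, and Section 3 collects the facts we quote. The theorems are proved in Sections 4--6.

\section{Strategy and consequences}

\subsection{Strategy of proof}
The method of \cite{CLZ} is to exhibit a module of infinite length with respect to $\cS$. Such a module does not contradict the definition of a wsms, so a different argument is needed.

For Theorem \ref{thm1} we remove the top of a module with respect to $\cS$ repeatedly. The pieces removed assemble into modules on which $h$ is bounded. If their dimensions are bounded too, the Harada--Sai lemma stops the process. For Theorem \ref{thm2} we show that a lattice violating the inequality has a generic fibre which is not projective and has no stable maps to $\cS$. As $\cS$ is finite, this fibre can be specialised to a module over $k$. For Theorem \ref{thm3} we build such a lattice from a ray of the tube.

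The idea of deforming stable bricks goes back at least to Bleher and V\'elez-Marulanda \cite{BV}. The examples start from the regular modules of the Kronecker quiver. The Frobenius twist in (b) is modelled on the rings of Cozzens \cite{Co}.

\subsection{Consequence of the main results}

\begin{Cor}
If $A$ is not a local Nakayama algebra, then every finite wsms is a maximal system of orthogonal stable bricks.
\end{Cor}

\begin{proof}
By \cite[Theorem 1]{Ho}, an indecomposable module with $\tau X\cong X$ lies in a homogeneous tube. Apply Theorem \ref{thm3} with $n=1$.
\end{proof}

\section{Reminders on stable categories and tubes}

Serre duality in $\stmod A$ reads $(X,Y)\cong D(Y,\nu\Omega X)$, where $\nu$ is the Nakayama functor. Hence a stable semibrick $\cS$ is a wsms if and only if every non-projective module receives a non-zero stable map from a member of $\cS$. The class $\cF(\cS)$ is closed under direct summands \cite[Lemma 2.7]{Dugas}.

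A triangle $X\to Y\to Z\to X[1]$ gives $\|Y\|\leq\|X\|+\|Z\|$, and $\|\Omega X\|\leq \dim A\cdot\|X\|$. If $X$ has no projective summands and $L$ is simple, then $\Hom_A(X,L)=(X,L)$. Therefore
\begin{equation}\label{top}
\|X\|\leq \dim A\cdot\sum_{L\text{ simple}}\dim(X,L).
\end{equation}
The Harada--Sai lemma \cite[VI.1]{ARS} states that a composite of $2^b-1$ non-isomorphisms between indecomposable modules of length at most $b$ is zero.

Let $\cC$ be a stably quasi-serial component of rank $n$, that is, one whose stable part is $\mathbb{Z}A_\infty/\langle\tau^n\rangle$. Let $X_1,\dots,X_n$ be its quasi-simples and $X_i=X_i(1)\to X_i(2)\to\cdots$ the sectional path starting at $X_i$. Parts (a) and (b) below are due to Erdmann and Kerner \cite{EK}; see \cite[Section 3]{CLZ}. Parts (c)--(e) are \cite[Lemmas 4.1, 4.2, 4.8(i), 5.7 and 5.12(i)]{CLZ}.

\begin{Lem}\label{tube}
\begin{enumerate}[(a)]
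\item For $l,j\geq1$ there is a non-split triangle
\[X_i(l)\to X_i(l+j)\to\tau^{-l}X_i(j)\to X_i(l)[1].\]
\item All composites along the sectional path are non-zero in $\stmod A$.
\item A stable brick in $\cC$ has quasi-length at most $n$. A stable semibrick containing some $X_i(r)$ with $r>1$ has fewer than $n$ members in $\cC$.
\item If $\{X_1,\dots,X_n\}$ is a stable semibrick, then each $X_i(n)$ is a stable brick, and $\sum_j\dim(X_i(r),X_j)=1$ for all $i$ and $r$.
\item If $X_i(n)$ is a stable brick, then $\dim\Ext^1_A(X_i(n),X_i(n))=1$.
\end{enumerate}
\end{Lem}

\section{Proving Theorem \ref{thm1}}

We begin with a stable version of the fact that a submodule of a module of finite length has finite length. The first assertion is dual to \cite[Lemma 2.6]{Dugas}.

\begin{Lem}\label{sub}
Let $\cS$ be a stable semibrick and $L\in(\cS)_\ell$.
\begin{enumerate}[(a)]
\item The cone of a non-zero map $S\to L$ with $S\in\cS$ lies in $(\cS)_{\ell-1}$.
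\item If $\cS$ is a wsms and $f\colon X\to L$ induces injections $(S,X)\to(S,L)$ for all $S\in\cS$, then $X\in\cF(\cS)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Both parts are proved by induction on $\ell$.

(a) Choose a triangle $L'\to L\to S'\to L'[1]$ with $L'\in(\cS)_{\ell-1}$ and $S'\in\cS$. If the composite $S\to S'$ is non-zero, it is invertible and the cone is $L'$. Otherwise the given map factors through a non-zero map $S\to L'$. Its cone is then an extension of $S'$ by the cone of $S\to L'$, and the latter lies in $(\cS)_{\ell-2}$.

(b) We may assume $X\neq0$ in $\stmod A$. Choose a non-zero $s\colon S\to X$ with $S\in\cS$. Then $fs\neq0$, and in particular $\ell\geq1$. Let $\bar X$ and $\bar L$ be the cones of $s$ and $fs$. Complete the identity of $S$ and $f$ to a morphism of triangles, with third component $\bar f\colon\bar X\to\bar L$. By (a), $\bar L\in(\cS)_{\ell-1}$.

Suppose that $g\colon S'\to\bar X$ satisfies $\bar fg=0$, where $S'\in\cS$. The image of $g$ in $(S',S[1])$ is zero, so $g$ lifts to $g'\colon S'\to X$. Since $fg'$ vanishes in $\bar L$, we have $fg'=fsu$ for some $u\colon S'\to S$. The hypothesis on $f$ gives $g'=su$, so $g=0$. By induction $\bar X\in\cF(\cS)$, and hence $X\in\cF(\cS)$.
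\end{proof}

Now let $\cS$ be finite and let $X$ be a module. Put $X^0=X$, and define triangles
\[
X^{r+1}\to X^r\xrightarrow{\;u_r\;}U^r\to X^{r+1}[1],\qquad U^r=\bigoplus_{S\in\cS}S\otimes D(X^r,S),
\]
where $u_r$ is the coevaluation map. It induces bijections $(U^r,S)\to(X^r,S)$ for $S\in\cS$. Let $L^r$ be the cone of the composite $X^r\to X$.

\begin{Lem}\label{tower}
\begin{enumerate}[(a)]
\item $L^r\in\cF(\cS)$ and $h(L^r)\leq h(X)$ for all $r$.
\item If $\cS$ is a wsms, then no component of $X^{r+1}\to X^r$ between indecomposable non-projective summands is an isomorphism.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The octahedral axiom gives triangles $U^r\to L^{r+1}\to L^r\to U^r[1]$, compatible with the maps from $X$, such that the composites $X^r\to U^r\to L^{r+1}$ and $X^r\to X\to L^{r+1}$ agree. As $L^0=0$, we get $L^r\in\cF(\cS)$.

We show by induction that $(L^r,S)\to(X,S)$ is injective. Let $f\colon L^{r+1}\to S$ vanish on $X$. Its restriction to $U^r$ vanishes after composition with $u_r$, so it is zero. Thus $f$ comes from a map $L^r\to S$ vanishing on $X$, and that map is zero by induction.

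(b) Otherwise there are a non-zero object $Y$ and maps $j\colon Y\to X^r$ and $q\colon X^r\to Y$ with $qj=1$ and $u_rj=0$. Choose a non-zero $g\colon Y\to S$ with $S\in\cS$. Then $gq$ factors through $u_r$, so $g=gqj=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i)$\Rightarrow$(ii). Choose $\ell$ such that every simple module $L$ lies in $(\cS)_\ell$. Then $\dim(X,L)\leq\ell\,h(X)$, and \eqref{top} gives (ii).

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Fix $X$. By Lemma \ref{tower}(a), the numbers $\|L^r\|$ are bounded. The triangles $\Omega L^r\to X^r\to X\to L^r$ show that the $\|X^r\|$ are bounded as well. Represent the $X^r$ by modules without projective summands. By Lemma \ref{tower}(b) and the Harada--Sai lemma, $X^r\to X$ is zero for large $r$. Then $X$ is a direct summand of $L^r$, so $X\in\cF(\cS)$.

(i)$\Rightarrow$(iv). The hypothesis on $X$ gives $(L,X)=0$ for all simple $L$. Hence every simple submodule of $X$ lies in an injective submodule. Write $X=I\oplus X'$ with $I$ a maximal injective submodule. Then $X'$ has zero socle, so $X'=0$.

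(iv)$\Rightarrow$(i). This is the usual small object argument. Put $Y^0=X$, and let $Y^{r+1}$ be the cone of the evaluation map $\bigoplus_S S\otimes(S,Y^r)\to Y^r$. Each map $(S,Y^r)\to(S,Y^{r+1})$ is zero. Finitely generated modules are compact in the stable category of all modules. So the homotopy colimit $Y$ of the $Y^r$ satisfies $(S,Y)=0$ for all $S\in\cS$, and is zero by (iv). By compactness, $X\to Y^r$ is zero for some $r$. Thus $X$ is a summand of the fibre of this map, which lies in $\cF(\cS)$.

(i)$\Rightarrow$(v) is clear.

(v)$\Rightarrow$(i). Let $U\to X\to Y^1\to U[1]$ be the first triangle of the previous construction. Since $(S,X)\to(S,Y^1)$ is zero, $(S,Y^1)\to(S,U[1])$ is injective for all $S\in\cS$. As $U[1]\in\cF(\cS)$, Lemma \ref{sub}(b) gives $Y^1\in\cF(\cS)$. Hence $X\in\cF(\cS)$.
\end{proof}

\section{Proving Theorems \ref{thm2} and \ref{thm3}}

For a module $Y$, choose a complete projective resolution $P_Y$ of $\Omega^{-1}\nu^{-1}Y$, and put $C_Y(Z)=\Hom_A(P_Y,Z)$. By Serre duality,
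\[
\dim(Z,Y)=\dim H^0C_Y(Z)
\]
for every module $Z$. If $\cZ$ is a lattice, then $C_Y(\cZ)$ is a complex of finitely generated free $k[[t]]$-modules. Let $\rho_Y$ be the rank of its zeroth cohomology. The universal coefficient theorem gives a constant $b_Y$ with
\begin{equation}\label{uct}
r\rho_Y\leq\dim(\cZ/t^r\cZ,Y)\leq r\rho_Y+b_Y\qquad(r\geq1).
\end{equation}

\begin{Lem}\label{spec}
Given a lattice $\cZ$ and finitely many modules $Y$, there is an $A$-module $Z$ with $\dim(Z,Y)=\rho_Y$ for each of them.
\end{Lem}

\begin{proof}
Choose a basis of $\cZ$ adapted to a complete set of primitive orthogonal idempotents of $A$. The number $\rho_Y$ is determined by the ranks, over $k((t))$, of two differentials of $C_Y(\cZ)$. The entries of these are $k$-linear combinations of the entries of the matrices by which $A$ acts.

Let $R\subset k((t))$ be the $k$-algebra generated by the latter entries and, for each of these finitely many differentials, the inverse of a non-zero minor of maximal size. Since $R$ is finitely generated, there is a homomorphism $R\to k$. Specialising the action along it gives an $A$-module $Z$ and preserves all the ranks in question.
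\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose the inequalities hold. Taking $\cZ=X\otimes k[[t]]$ and $r=1$ shows that $h(X)>0$ for non-projective $X$.

Conversely, let $\cS$ be a wsms and $\cZ$ a lattice. If $\rho_S>0$ for some $S\in\cS$, then $h(\cZ/t^r\cZ)\geq r$ by \eqref{uct}, and we take for $c(\cZ)$ the rank of $\cZ$.

Suppose instead that $\rho_S=0$ for all $S\in\cS$. Apply Lemma \ref{spec} to the members of $\cS$ and the simple modules. The resulting module $Z$ has $h(Z)=0$, so it is projective. Hence $\rho_L=0$ for all simple $L$. By \eqref{uct} and \eqref{top}, the numbers $\|\cZ/t^r\cZ\|$ have an upper bound. This bound serves as $c(\cZ)$, because $h\geq1$ on non-projective modules.
\end{proof}

Next we realise a ray of a tube by a lattice.

\begin{Lem}\label{lift}
If $Y=X_i(n)$ is a stable brick, then there is a lattice $\cZ$ such that the modules $Z_r=\cZ/t^r\cZ$ satisfy $Z_r\cong X_i(rn)$ in $\stmod A$ and $\dim(Z_r,Y)\leq1$ for all $r\geq1$.
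\end{Lem}

\begin{proof}
Let $\phi_0\colon A\to\mathrm{End}_k(Y)$ be the action on $Y$. By Lemma \ref{tube}(e), we may choose a cocycle $\phi_1$ whose class spans $\Ext^1_A(Y,Y)$. We construct linear maps $\phi_2,\phi_3,\dots$ such that, for each $r$, the sum $\phi_0+t\phi_1+\dots+t^{r-1}\phi_{r-1}$ defines an action of $A$ on $Z_r=Y[t]/(t^r)$ with $Z_r\cong X_i(rn)$ stably. For $r=2$ this holds by Lemma \ref{tube}(a).

Suppose $Z_r$ has been constructed, with $r\geq2$. Identify $tZ_r$ with $Z_{r-1}$, and consider
\begin{equation}\label{ses}
0\to Z_{r-1}\to Z_r\to Y\to0.
\end{equation}
The projection $Z_r\to Y$ factors through $Z_2$, so it pulls the class of $\phi_1$ back to zero. Therefore the restriction map
\[
\Ext^1_A(Z_r,Y)\to\Ext^1_A(Z_{r-1},Y)
\]
is injective. The same holds for smaller indices, so both spaces have dimension at most one. The first space is non-zero by Lemma \ref{tube}(a). So restriction is bijective.

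An extension of $Z_r$ by $Y$ is given by a cocycle $(\psi_r,\dots,\psi_1)$, where $\psi_j$ is the component on $t^{r-j}Y$. Its restriction to $Z_{r-1}$ is $(\psi_{r-1},\dots,\psi_1)$. The extension
\[
0\to t^{r-1}Y\to Z_r\to Z_{r-1}\to0
\]
has cocycle $(\phi_{r-1},\dots,\phi_1)$. Lift its class to $\Ext^1_A(Z_r,Y)$. Every coboundary on $Z_{r-1}$ is the restriction of a coboundary on $Z_r$, so we may arrange that $\psi_j=\phi_j$ for $j<r$.

Put $\phi_r=\psi_r$. The middle term of the lifted extension is $Y[t]/(t^{r+1})$ with action $\sum_{j\leq r}t^j\phi_j$. This extension does not split, since it restricts to $\phi_1$ on $t^{r-1}Y$. As $\Ext^1_A(Z_r,Y)$ is one-dimensional, Lemma \ref{tube}(a) gives $Z_{r+1}\cong X_i((r+1)n)$ stably. The lattice is $\cZ=Y[[t]]$ with action $\sum_j t^j\phi_j$.

Finally, we show by induction that $(Z_r,Y)$ is spanned by the projection. The sequence \eqref{ses} gives an exact sequence
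\[
(Y,Y)\to(Z_r,Y)\to(Z_{r-1},Y)\to\Ext^1_A(Y,Y).
\]
The last map sends the projection to the class of $\phi_1$, up to sign. By induction it is injective, so the first map is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{tube}(c), it suffices to exclude two cases: $\cS$ contains some $X_i(n)$, or $\cS$ contains all of $X_1,\dots,X_n$. In either case there is an $i$ such that $Y=X_i(n)$ is a stable brick, by Lemma \ref{tube}(d). Take the lattice of Lemma \ref{lift}.

In the first case $Z_r$ is filtered by $Y$, so it has no stable maps to the other members of $\cS$. Thus $h(Z_r)\leq1$ by Lemma \ref{lift}. In the second case $Z_r$ is an iterated extension of quasi-simples in $\stmod A$, and $h(Z_r)=1$ by Lemma \ref{tube}(d).

Theorem \ref{thm2} now shows that the modules $X_i(rn)$ have bounded dimension. But the maps $X_i(n)\to X_i(2n)\to\cdots$ are non-isomorphisms with non-zero composites, by Lemma \ref{tube}(b). This contradicts the Harada--Sai lemma.
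\end{proof}

\section{Proving Theorem \ref{thm4}}

We compose arrows like functions. Both rings below have radical cube zero. So an indecomposable non-projective module is killed by the square of the radical, and is a representation of one component of the separated quiver. We shall use that a surjection between non-zero modules without projective summands is non-zero in the stable category.

\begin{proof}[Proof of Theorem \ref{thm4}(a)]
Let $A$ have vertices $1,2,3$, arrows
\[
a_1,a_2\colon1\to2,\qquad b_1,b_2\colon2\to1,\qquad c\colon2\to3,\qquad d\colon3\to2,
\]
and relations
\begin{gather*}
b_ia_j=0=a_ib_j\quad(i\neq j),\qquad ca_i=0=b_id,\\
b_1a_1=b_2a_2,\qquad a_1b_1=a_2b_2=dc.
\end{gather*}
It is symmetric, and the projectives $P_1,P_2,P_3$ have dimensions $4,5,3$.

For $\lambda=(\lambda_1:\lambda_2)\in\mathbb{P}^1$, let $R_\lambda$ and $R'_\lambda$ be the modules with $k$ at the vertices $1,2$ and $0$ at the vertex $3$, with the following actions. On $R_\lambda$, the arrow $a_i$ acts by $\lambda_i$. On $R'_\lambda$, the arrows $b_1,b_2$ act by $\lambda_2,-\lambda_1$. All other arrows act by zero. Put
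\[
m_\lambda=\lambda_2a_1-\lambda_1a_2,\qquad m'_\lambda=\lambda_1b_1+\lambda_2b_2.
\]
Choose a non-empty proper subset $\Theta$ of $\mathbb{P}^1$, let $L_3$ be the simple module at $3$, and put
\[
\cS=\{L_3\}\cup\{R_\lambda\mid\lambda\in\Theta\}\cup\{R'_\lambda\mid\lambda\notin\Theta\}.
\]

Let $X$ be indecomposable and non-projective with $(X,L_3)=0$, and write $V_i=e_iX$. The top of $X$ is concentrated either at $1$ or at $2$.

Suppose it is concentrated at $1$. If $m_\lambda\colon V_1\to V_2$ is not surjective, a non-zero functional killing its image defines a surjection $X\to R_\lambda$. So $(X,R_\lambda)\neq0$.

Next, $\Hom_A(X,R'_\lambda)=DV_1$. A map $X\to P_2$ lands in the radical, and is given by a functional $\psi\in DV_2$ through $v\mapsto\psi(a_1v)b_1+\psi(a_2v)b_2$ on $V_1$. Its composite with the projective cover $P_2\to R'_\lambda$ is $\psi m_\lambda$. Hence
\begin{equation}\label{k1}
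(X,R'_\lambda)\cong D\ker(m_\lambda\colon V_1\to V_2).
\end{equation}

If the top of $X$ is concentrated at $2$, the same computation shows that $(X,R'_\lambda)\neq0$ when $m'_\lambda\colon V_2\to V_1$ is not surjective, and that
\begin{equation}\label{k2}
(X,R_\lambda)\cong D\ker(m'_\lambda\colon V_2\to V_1).
\end{equation}

By \eqref{k1} and \eqref{k2}, $(R_\lambda,R'_\mu)=0=(R'_\mu,R_\lambda)$ for $\lambda\neq\mu$. The remaining orthogonality and brick conditions already hold in the module category. So $\cS$ is a stable semibrick.

Suppose $X$ has no stable maps to $\cS$. If its top is at $1$, then $m_\lambda$ is surjective for $\lambda\in\Theta$ and injective for $\lambda\notin\Theta$. Hence $\dim V_1=\dim V_2>0$ and every $m_\lambda$ is bijective. This is impossible, because $\det m_\lambda$ has a zero on $\mathbb{P}^1$. If the top is at $2$, argue in the same way with $m'_\lambda$. Thus $\cS$ is a wsms.

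Since $A$ is symmetric, $\tau=\Omega^2$. The modules $\Omega^2L_3$, $\Omega^2R_\lambda$ and $\Omega^2R'_\lambda$ have dimensions $3$, $3$ and $4$, so no member of $\cS$ is fixed by $\tau$. Finally, $\cS$ is infinite, whereas every sms is finite \cite{KL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(b)]
Let $K=\overline{\mathbb{F}}_p$ with Frobenius automorphism $\sigma$. Let $\Lambda$ be generated over $K\times K$ by arrows $a_1,a_2\colon1\to2$ and $b_1,b_2\colon2\to1$. The arrows $a_1,b_1$ commute with $K$, while $a_2x=\sigma(x)a_2$ and $b_2x=\sigma^{-1}(x)b_2$ for $x\in K$. The relations are
\[
b_ia_j=0=a_ib_j\quad(i\neq j),\qquad b_1a_1=b_2a_2,\qquad a_1b_1=a_2b_2.
\]
On either side, each indecomposable projective has length four and a simple socle isomorphic to its top. So $\Lambda$ is quasi-Frobenius.

For $\lambda_1,\lambda_2\in\{0,1\}$, not both zero, define $R_{\lambda_1\lambda_2}$ and $R'_{\lambda_1\lambda_2}$ with $K$ at both vertices. On the first, $a_1=\lambda_1\,\mathrm{id}$ and $a_2=\lambda_2\sigma$. On the second, $b_1=\lambda_2\,\mathrm{id}$ and $b_2=-\lambda_1\sigma^{-1}$. The other arrows act by zero. Put
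\[
\cS=\{R_{10},\,R_{11},\,R'_{01},\,R'_{11}\}.
\]
Let $X$ be indecomposable and non-projective, with spaces $V_1,V_2$, and write $*$ for the $K$-dual. As in the proof of \eqref{k1}, if the top of $X$ is at $1$, then $(X,R'_\mu)$ is the cokernel of
\begin{equation}\label{c1}
V_2^*\to V_1^*,\qquad\psi\mapsto\mu_2\,\psi a_1-\mu_1\,\sigma^{-1}\psi a_2.
\end{equation}
If the top is at $2$, then $(X,R_\lambda)$ is the cokernel of
\begin{equation}\label{c2}
V_1^*\to V_2^*,\qquad\psi\mapsto\lambda_1\,\psi b_1+\lambda_2\,\sigma\psi b_2.
\end{equation}

For $X\in\cS$ and a target in $\cS$ with the other top, these maps are of the form $y\mapsto y$ or $y\mapsto y-\sigma^{\pm1}(y)$ on $K$. All of them are surjective. Distinct members of $\cS$ with the same top have no non-zero homomorphisms between them, and the endomorphism ring of each member is $K$ or $\mathbb{F}_p$. So $\cS$ is a stable semibrick.

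Suppose that $X$ has its top at $1$ and that $(X,R_{10})=0=(X,R'_{01})$. Then $a_2\colon V_1\to V_2$ is surjective, since otherwise $X$ would surject onto $R_{10}$. By \eqref{c1}, $a_1$ is injective. Comparing dimensions, both are bijective. By Lang's theorem \cite{La}, a bijective $\sigma$-semilinear operator on a finite-dimensional $K$-space has a basis of fixed vectors. Applied to $a_1^{-1}a_2$, this gives $X\cong R_{11}$.

If the top is at $2$, the same two vanishing conditions make $b_2$ surjective and, by \eqref{c2}, $b_1$ injective. Lang's theorem applied to $-b_2^{-1}b_1$ gives $X\cong R'_{11}$. Thus $\cS$ is a wsms.

The members of $\cS$ and the projective modules all have equal dimensions at the two vertices. So does every module in $\cF(\cS)$. Hence $\cF(\cS)$ contains no simple module, and $\cS$ is not an sms.
\end{proof}

\end{document}
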